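# The tropical correspondence for weighted Hurwitz numbers from the Cauchy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn, O'Callaghan and Wahl expressed all weighted double Hurwitz numbers as counts of tropical covers. We give a short elementary proof. The vertex multiplicity is forced by the symmetry of the Cauchy kernel in its two sets of variables, and the covers are the monomials in a product of exponentials. The proof uses no Fock space, boson–fermion correspondence, Wick theorem or residue calculation.

## 1. The theorem

Let $G(z)$ be any formal power series with $G(0)=1$ over a commutative $\mathbb Q$-algebra. This includes the weight generating functions $\prod_i(1+c_iz)$ and $\prod_i(1-c_iz)^{-1}$. Write
$$\log G(z)=\sum_{k\ge1}A_kz^k,\qquad A_0=0,\qquad \varsigma(z)=e^{z/2}-e^{-z/2},\qquad \mathcal S(z)=\varsigma(z)/z .$$
Let $s_\lambda$ and $p_\mu$ be the Schur functions and power sums. A box $\square$ in row $i$ and column $j$ has content $c(\square)=j-i$. The hypergeometric $\tau$-function and the connected weighted double Hurwitz numbers [GH] are
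$$\tau=\sum_\lambda\ \prod_{\square\in\lambda}G(\beta c(\square))\ s_\lambda(x)s_\lambda(y),\qquad 
H^{G,\circ}_g(\mu,\nu)=[\beta^{r}p_\mu(x)p_\nu(y)]\log\tau ,$$
where $r=2g-2+\ell(\mu)+\ell(\nu)$.

The relevant tropical covers of $\mathbb R\cup\{\pm\infty\}$ have inner vertices $1,\dots,n$ lying over fixed points $t_1<\dots<t_n$. The weight of an edge determines its length, so these covers have the following combinatorial description. The labels $0$ and $n+1$ stand for $-\infty$ and $+\infty$.

A **diagram** $\Gamma$ on $n\ge0$ vertices is a finite multiset of edges $i\to j$, with $0\le i<j\le n+1$, each carrying an integer weight $w\ge1$. Every vertex $j\in\{1,\dots,n\}$ must have an incoming edge, and must be *balanced*: its incoming and outgoing weights have the same sum.

Edges leaving $0$ are *left ends*, and edges entering $n+1$ are *right ends*. Their weights form partitions $\mu(\Gamma)$ and $\nu(\Gamma)$. Each end has its own leaf, so ends are not joined at infinity. An edge $0\to n+1$ is a *line*, and is a connected component by itself. Edges that are not ends are *bounded*.

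An automorphism fixes the vertices and permutes parallel edges of equal weight. Thus, if there are $h_{ijw}$ edges $i\to j$ of weight $w$, then $|\operatorname{Aut}\Gamma|=\prod h_{ijw}!$. Put
$$\omega(\Gamma)=\prod_{e\text{ bounded}}w_e\prod_{e\text{ a line}}w_e^{-1},\qquad 
M_j(z)=\frac{\prod_{e\ni j}\mathcal S(w_ez)}{\mathcal S(z)^2}.$$

A **cover** is a diagram with a genus $g_j\ge0$ at each vertex, such that $k_j:=\operatorname{val}(j)-2+2g_j\ge1$. The multiplicity of vertex $j$ is
$$m_j=k_j!\,A_{k_j}\,[z^{2g_j}]M_j(z).$$
A connected cover has genus $g(\Gamma)=b_1(\Gamma)+\sum_j g_j$.

**Theorem** ([HOW, Theorem 3.6]). *For every $g\ge0$ and all partitions $\mu,\nu$ of the same positive integer,*
$$H^{G,\circ}_g(\mu,\nu)=\sum_\Gamma\frac{\omega(\Gamma)}{|\operatorname{Aut}\Gamma|}\,\frac1{n!}\prod_{j=1}^n m_j .$$
*The sum is over connected covers of genus $g$ with left ends $\mu$ and right ends $\nu$, and $n$ is the number of vertices of $\Gamma$.*

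In [HOW] the numbers $m_j$ are written in Gromov–Witten notation. Section 4 gives the translation.

## 2. Earlier proofs and what is new

The case $G=e^z$ is due to Cavalieri, Johnson and Markwig [CJM]. Completed cycles were treated in [CJMR], and the cases $G=1+z$ and $G=1/(1-z)$ by Hahn and Lewański [HL]. The general theorem is due to Hahn, O'Callaghan and Wahl [HOW]; see [HK] for later developments.

Their proof follows [HL], and is the only proof of the general theorem that I know of. It has four inputs:

1. the expression of $\tau$ as a vacuum expectation in the semi-infinite wedge;
2. an expansion of the operator occurring there, from [ACEH];
3. the bosonic form of the resulting operators, obtained in [HL] from the boson–fermion correspondence;
4. Wick's theorem, in a form that tracks automorphisms of tropical covers.

One can shorten this by replacing inputs 1–3 with the calculation of Lascoux and Thibon [LT, §3]. They apply a difference operator to the Cauchy kernel, evaluate the sums
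$$\sum_j y_j^d\prod_{i\ne j}\frac{qy_j-y_i}{y_j-y_i},\tag{$*$}$$
and convert the result into a vertex operator. Wick's theorem is then still needed.

The proof below simplifies both halves of this shorter route.

* **One vertex.** The Lemma in Step 1 is the kernel identity of [LT], and we prove it starting from the same difference operator. The new point is that $(*)$ never has to be evaluated. We use only that it does not involve $x$. Symmetry in $x$ and $y$ then determines the answer up to a constant, which the one-variable case supplies.
* **Many vertices.** The identity can be substituted into itself. The result is a product of exponentials of commuting variables, whose monomials are the diagrams. The factor $1/|\operatorname{Aut}\Gamma|$ comes from the $1/h!$ of the exponential series, so there are no operators to reorder and no contractions to count.

Several ingredients have precedents. The difference operator is Macdonald's at $q=t$, and he uses the same symmetry to prove self-adjointness [M, VI.3]. Such operators are iterated on the Cauchy kernel by contour integration in [BC, §2.2] and [Ag]. Formula (5) below is what normal ordering of vertex operators would give. Reading a constant term as the balancing condition is familiar from Feynman integrals [D, BBBM].

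The proof uses only the following textbook facts.

* The power sums $p_1,p_2,\dots$ are algebraically independent [M, I.2].
* In $N$ variables, $\Delta\, s_\lambda(y)=\det(y_j^{\lambda_i+N-i})$ with $\Delta=\det(y_j^{N-i})$ if $\ell(\lambda)\le N$, and $s_\lambda(y)=0$ otherwise [M, I.3].
* The exponential formula [S, §5.1].
* The Cauchy identity [M, I.4]. For sequences $a=(a_w)_{w\ge1}$ and $b=(b_w)_{w\ge1}$, put $K(a,b)=\exp\sum_{w\ge1}a_wb_w/w$. With $p(x)=(p_w(x))_{w\ge1}$, the identity is
$$\Pi:=\sum_\lambda s_\lambda(x)s_\lambda(y)=K(p(x),p(y)).$$

## 3. Proof

### Step 1. One vertex

Define
$$c_\lambda(z)=\sum_{\square\in\lambda}e^{zc(\square)},\qquad 
\sum_{d\ge0}Q_d(x)u^d=\exp\sum_{w\ge1}\frac{\varsigma(wz)\,p_w(x)\,u^w}{w}.$$

**Lemma.** $\displaystyle\ \varsigma(z)^2\sum_\lambda c_\lambda(z)\,s_\lambda(x)s_\lambda(y)=\Pi\,\sum_{d\ge1}Q_d(x)Q_d(y).$

*Proof.* Work over $\mathbb Q((z))$ and put $q=e^z$. It suffices to take $N$ variables $x_i$ and $N$ variables $y_i$, for arbitrary $N\ge1$. Write
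$$V=\Pi^{-1}\sum_\lambda c_\lambda(z)\, s_\lambda(x)s_\lambda(y)=\sum_{d\ge1}V_d ,$$
where $V_d$ is homogeneous of degree $d$ in each of $x$ and $y$.

Let $T_j$ be the substitution $y_j\mapsto qy_j$. The operator $\sum_jT_j$ multiplies every monomial of $\Delta s_\lambda(y)=\det(y_j^{\lambda_i+N-i})$ by
$$\sum_{i=1}^N q^{\lambda_i+N-i}=\sum_{i=1}^N q^{N-i}+(q^N-q^{N-1})\,c_\lambda(z).$$
This equality comes from summing a geometric series along each row of $\lambda$. Also, $T_j$ adds $(q^w-1)y_j^w=\varsigma(wz)(q^{1/2}y_j)^w$ to $p_w(y)$, so
$$T_j\Pi=\Pi\sum_{d\ge0} Q_d(x)(q^{1/2}y_j)^d.$$
Computing $(\Delta\Pi)^{-1}\sum_jT_j(\Delta\Pi)$ in these two ways gives
$$\sum_{i=1}^N q^{N-i}+(q^N-q^{N-1})\,V=\sum_{d\ge0}Q_d(x)\sum_{j=1}^N\frac{T_j\Delta}{\Delta}\,(q^{1/2}y_j)^d.\tag{1}$$

The inner sum does not involve $x$. Hence, for $d\ge1$, the ratio $V_d/\big(Q_d(x)Q_d(y)\big)$ is independent of $x$. The ratio is symmetric under $x\leftrightarrow y$, so it is independent of $y$ as well.

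To find this constant, set $x=y=(1,0,\dots,0)$. Only one-row partitions survive, and
$$\sum_{d\ge1} V_du^d=(1-u)\sum_{d\ge1}(1+q+\dots+q^{d-1})u^d,\qquad 
\sum_{d\ge0} Q_du^d=\frac{1-q^{-1/2}u}{1-q^{1/2}u}.$$
So at this point $V_d=q^{d-1}$ and $Q_d=q^{(d-1)/2}\varsigma(z)$. In particular the polynomial $Q_d$, by which we divided, is nonzero. The constant is $\varsigma(z)^{-2}$. ∎

### Step 2. Substitute the Lemma into itself

Fix $n$ and variables $z_j,u_j$ for $1\le j\le n$. Define the sequences
$$a^0=p(x),\qquad a^j_w=\varsigma(wz_j)\,u_j^{w},\qquad b^j_w=\varsigma(wz_j)\,u_j^{-w},\qquad b^{n+1}=p(y).\tag{2}$$
Let $C_j$ be the linear operator on symmetric functions of $y$ given by
$$C_j\,s_\lambda(y)=\varsigma(z_j)^2c_\lambda(z_j)\,s_\lambda(y).\tag{3}$$
For $a=p(x)$ and $z=z_j$, we have
$$K(a,b^j)-1=\sum_{d\ge1}Q_d(x)u_j^{-d},\qquad K(a+a^j,p(y))=\Pi\sum_{d\ge0}Q_d(y)u_j^d.$$
The Lemma therefore says that
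$$C_j\,K(a,p(y))=[u_j^0]\ \big(K(a,b^j)-1\big)\,K(a+a^j,p(y)).\tag{4}$$

The coefficient of each $p_\nu(y)$ in (4) is a polynomial identity in the algebraically independent quantities $a_w=p_w(x)$. So (4) also holds for $a=a^0+\dots+a^{j-1}$.

On the right of (4), $y$ occurs only in the last factor, which again has the form $K(\,\cdot\,,p(y))$. We can therefore start from $\Pi=K(a^0,p(y))$ and apply (4) for $j=1,\dots,n$ in turn. Since $K(a+a',b)=K(a,b)K(a',b)$, the result is
$$C_n\cdots C_1\Pi=[u_1^0\cdots u_n^0]\ \prod_{j=1}^n\Big(\prod_{i=0}^{j-1}K(a^i,b^j)-1\Big)\ \prod_{i=0}^nK(a^i,b^{n+1}).\tag{5}$$
These products are well defined: for $n\ge1$, every factor is a formal power series in the quantities $p_w(x)u_1^{-w}$, $u_i/u_{i+1}$ and $p_w(y)u_n^w$.

### Step 3. Expand

In (5), insert
$$K(a^i,b^j)=\prod_{w\ge1}\ \sum_{h\ge0}\frac1{h!}\Big(\frac{a^i_wb^j_w}{w}\Big)^h .$$
A term of the expansion is a choice of exponents $h_{ijw}$, that is, a finite multiset of weighted edges $i\to j$. The $-1$ in the $j$-th factor removes the terms in which $j$ has no incoming edge. By (2), taking $[u_j^0]$ keeps those in which $j$ is balanced. The surviving terms are thus exactly the diagrams on $n$ vertices, and the factorials give $1/|\operatorname{Aut}\Gamma|$.

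The ends contribute $p_{\mu(\Gamma)}(x)p_{\nu(\Gamma)}(y)$. Each edge of weight $w$ contributes $1/w$, together with a factor $\varsigma(wz_j)=wz_j\mathcal S(wz_j)$ for each endpoint $j\in\{1,\dots,n\}$. These powers of the weights multiply to $\omega(\Gamma)$. Dividing (5) by $\prod_j\varsigma(z_j)^2$ and using (3), we obtain
$$\sum_\lambda\prod_{j=1}^n c_\lambda(z_j)\ s_\lambda(x)s_\lambda(y)
=\sum_{\Gamma}\frac{\omega(\Gamma)}{|\operatorname{Aut}\Gamma|}\ p_{\mu(\Gamma)}(x)\,p_{\nu(\Gamma)}(y)\prod_{j=1}^n z_j^{\operatorname{val}(j)-2}M_j(z_j),\tag{6}$$
where $\Gamma$ runs over diagrams on $n$ vertices.

Apply to (6), term by term, the linear map $\prod_jz_j^{k_j}\mapsto\prod_jk_j!A_{k_j}\beta^{k_j}$. In one variable it sends $e^{cz}$ to $\log G(\beta c)$. On the left, therefore, $\prod_j c_\lambda(z_j)$ becomes $\big(\sum_{\square\in\lambda}\log G(\beta c(\square))\big)^n$.

On the right, $M_j$ is even, so the factor of vertex $j$ becomes $\sum_{g_j}m_j\beta^{k_j}$. A term with $k_j=0$ vanishes because $A_0=0$. Dividing by $n!$ and summing over $n\ge0$ gives
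$$\tau=\sum_{\text{covers }\Gamma}\frac{W(\Gamma)}{n!},\qquad 
W(\Gamma)=\frac{\omega(\Gamma)}{|\operatorname{Aut}\Gamma|}\ p_{\mu(\Gamma)}(x)\,p_{\nu(\Gamma)}(y)\prod_{j=1}^n m_j\beta^{k_j}.\tag{7}$$
This is the correspondence for possibly disconnected covers.

### Step 4. Take the logarithm

Let $F_n$ be the sum of $W(\Gamma)$ over connected covers with $n$ vertices. In particular, $F_0=\sum_wp_w(x)p_w(y)/w$ counts single lines.

A cover on $n$ vertices consists of a multiset of lines, a set partition of $\{1,\dots,n\}$, and a connected cover on each block with its inherited order. Its weight $W$ is the product of the weights of these pieces. The multisets of lines have total weight $e^{F_0}$. So (7) and the exponential formula give
$$\tau=e^{F_0}\sum_{n\ge0}\frac1{n!}\sum_{\substack{P\text{ a set partition}\\ \text{of }\{1,\dots,n\}}}\ \prod_{B\in P}F_{|B|}=\exp\sum_{n\ge0}\frac{F_n}{n!}.$$

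A connected cover with ends $\mu,\nu$, with $n\ge1$ vertices and with $E$ bounded edges has $b_1(\Gamma)=E-n+1$ and $\sum_j\operatorname{val}(j)=2E+\ell(\mu)+\ell(\nu)$. Its exponent of $\beta$ is therefore
$$\sum_jk_j=2g(\Gamma)-2+\ell(\mu)+\ell(\nu).\tag{8}$$
This also holds for a line. Taking the coefficient of $\beta^rp_\mu(x)p_\nu(y)$ in $\log\tau=\sum_nF_n/n!$ proves the Theorem. ∎

## 4. Agreement with the statement in [HOW]

**The covers.** Definition 3.5 of [HOW] writes $\lambda_j$ for $k_j$ and $\ell(\lambda)$ for $n$. Its conditions $\sum_j\lambda_j=r$ and $n\le r$ follow from (8) and $k_j\ge1$.

**The multiplicities.** In [HOW], each vertex also carries a splitting $g_j=g'+g''$, which does not affect automorphisms. If its outgoing and incoming weights are $\mathbf x^+$ and $\mathbf x^-$, its multiplicity is
$$k_j!\,A_{k_j}\,|\operatorname{Aut}\mathbf x^+|\,|\operatorname{Aut}\mathbf x^-|\ \big\langle\mathbf x^+\big|\tau_{2g'-2+\operatorname{val}(j)}(\mathrm{pt})\big|\mathbf x^-\big\rangle^\circ_{g'}\ \big\langle\tau_{2g''-2}(\mathrm{pt})\big\rangle^\circ_{g''}.$$
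The brackets are connected one-point Gromov–Witten invariants of $\mathbb P^1$. Their values are [OP, Theorem 2 and §0.5]
$$|\operatorname{Aut}\mathbf x^+|\,|\operatorname{Aut}\mathbf x^-|\,\big\langle\mathbf x^+\big|\tau_{2g'-2+\operatorname{val}(j)}(\mathrm{pt})\big|\mathbf x^-\big\rangle^\circ_{g'}=[z^{2g'}]\frac{\prod_{e\ni j}\mathcal S(w_ez)}{\mathcal S(z)},$$
$$\big\langle\tau_{2g''-2}(\mathrm{pt})\big\rangle^\circ_{g''}=[z^{2g''}]\frac1{\mathcal S(z)}.$$
The product of these two series is $M_j(z)$, so summing over $g'+g''=g_j$ gives exactly $m_j$. These evaluations serve only to translate the symbols in the statement of [HOW], and play no part in Section 3.

**Normalisation.** We use the coefficient of $\beta^r$, as in [HOW, §3], where the theorem is stated and proved. With the convention $\beta^r/r!$ of [HOW, §2.3], the right-hand side must be multiplied by $r!$.

For $r>0$, a connected cover contains no line, so $\omega(\Gamma)$ is the product of the bounded edge weights, as in [HOW]. For $r=0$ we have $\mu=\nu=(d)$ and $H_0^{G,\circ}=1/d$. The only cover is then a line, which must be given the weight $1/d$, as it is here.

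**Example.** Take $\mu=\nu=(2)$ and $g=1$. From the definition,
$$H_1^{G,\circ}\big((2),(2)\big)=[\beta^2]\,\frac{G(\beta)+G(-\beta)}4=\frac{A_2}2+\frac{A_1^2}4 .$$
There are two covers. One has a single bivalent vertex of genus $1$, and contributes $2!\,A_2\,[z^2]\,\mathcal S(2z)^2/\mathcal S(z)^2=A_2/2$. The other has two trivalent vertices joined by two edges of weight $1$, and contributes $\frac12\cdot\frac1{2!}A_1^2=A_1^2/4$.

## References

[ACEH] A. Alexandrov, G. Chapuy, B. Eynard, J. Harnad, *Fermionic approach to weighted Hurwitz numbers and topological recursion*, Comm. Math. Phys. 360 (2018).

[Ag] A. Aggarwal, *Correlation functions of the Schur process through Macdonald difference operators*, arXiv:1401.6979.

[BBBM] J. Böhm, K. Bringmann, A. Buchholz, H. Markwig, *Tropical mirror symmetry for elliptic curves*, J. Reine Angew. Math. 732 (2017).

[BC] A. Borodin, I. Corwin, *Macdonald processes*, arXiv:1111.4408.

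[CJM] R. Cavalieri, P. Johnson, H. Markwig, *Tropical Hurwitz numbers*, arXiv:0804.0579.

[CJMR] R. Cavalieri, P. Johnson, H. Markwig, D. Ranganathan, *A graphical interface for the Gromov–Witten theory of curves*, arXiv:1604.07250.

[D] R. Dijkgraaf, *Mirror symmetry and elliptic curves*, in The Moduli Space of Curves, Progr. Math. 129, Birkhäuser, 1995.

[GH] M. Guay-Paquet, J. Harnad, *Generating functions for weighted Hurwitz numbers*, arXiv:1408.6766.

[HK] M. A. Hahn, R. Kramer, *Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers*, arXiv:2603.06094.

[HL] M. A. Hahn, D. Lewański, *Tropical Jucys covers*, arXiv:1808.01383.

[HOW] M. A. Hahn, B. O'Callaghan, J. Wahl, *Tropicalising hypergeometric $\tau$-functions*, arXiv:2511.00463.

[LT] A. Lascoux, J.-Y. Thibon, *Vertex operators and the class algebras of symmetric groups*, arXiv:math/0102041.

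[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[OP] A. Okounkov, R. Pandharipande, *Gromov–Witten theory, Hurwitz theory, and completed cycles*, Ann. of Math. 163 (2006), 517–560.

[S] R. P. Stanley, *Enumerative Combinatorics*, vol. 2, Cambridge University Press, 1999.
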